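\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linktoc=all]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{h^{\vee}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\hgt}{\mathrm{ht}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
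\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Hodge filtration on KZ local systems]{The Hodge Filtration on KZ Local Systems and Conformal Blocks of Higher Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicity spaces of a tensor product of representations of a simple Lie algebra carry mixed Hodge structures. These depend on a rational parameter $\ka$ and vary according to the Knizhnik--Zamolodchikov connection. The same spaces are filtered by conformal blocks of increasing level. We prove that, for $\ka=\ell+\hv$ and weights of level $\ell$, the step $F^{M-k}$ of the Hodge filtration is contained in the conformal blocks of level $\ell+k+1$, where $M$ is the number of integration variables. This was conjectured by Belkale, Fakhruddin and Mukhopadhyay. The result holds for every simple Lie algebra and every $k$, and it extends to non-integral $\ka$.
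\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article compares two filtrations on the multiplicity spaces of a tensor product. One comes from Hodge theory, and the other from affine Lie algebras.

Let $\g$ be a complex simple Lie algebra with highest root $\theta$ and dual Coxeter number $\hv$. Fix dominant integral weights $\la_1,\dots,\la_n,\nu$ and distinct points $z_1,\dots,z_n\in\C$. Put $V=V_{\la_1}\otimes\cdots\otimes V_{\la_n}$, and let
$$\A^*:=\{\Psi\in V[\nu]^* \mid \Psi \text{ vanishes on } (\n_-V)[\nu]\}.$$
This is the dual of the multiplicity space of $V_\nu$ in $V$. It is zero unless
$$\gamma:=\sum_i\la_i-\nu=\beta_1+\cdots+\beta_M$$
for some simple roots $\beta_a$, and we assume that this is the case.

We say that $\la$ is \emph{of level $L$} if $(\la,\theta)\le L$. If all the weights are of level $L$, one has the space $\VV_L^*$ of genus zero conformal blocks of level $L$, with $V_{\la_i}$ placed at $z_i$ and $V_\nu^*$ at $\infty$. By \cite{FSV},
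\begin{equation}\label{eq:blocks}
\VV^*_L=\{\Psi\in\A^*\mid \Psi\circ T^{\,L+1-(\nu,\theta)}=0\},\qquad T:=\sum_i z_if_\theta^{(i)}.
\end{equation}
Thus $\VV^*_L\subset\VV^*_{L+1}$, and $\VV_L^*=\A^*$ for large $L$.

On the other hand, let $U\subset\C^M$ be the complement of the hyperplanes $t_a=t_b$ and $t_a=z_i$. For $\ka\in\Q^\times$, let $\cL_\ka$ be the rank one local system on $U$ given by the connection $d+\eta_\ka$, where
$$\eta_\ka=\frac1\ka\Big(\sum_{a,i}(\la_i,\beta_a)\,d\log(t_a-z_i)-\sum_{a<b}(\beta_a,\beta_b)\,d\log(t_a-t_b)\Big).$$
Schechtman and Varchenko \cite{SV} attach a logarithmic $M$-form $\Omega(\xi)$ on $U$ to every $\xi\in V[\nu]^*$. These forms embed $\A^*$ in the cohomology of a suitable extension of $\cL_\ka$, and $\A^*$ thereby acquires a mixed Hodge structure $\KZ_\ka$ (\cite{Loo,BBM,BFM}; see Section \ref{sec:KZ}). As the $z_i$ move, one obtains a variation of mixed Hodge structure on the Knizhnik--Zamolodchikov (KZ) local system. We denote its Hodge filtration by
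$$F^M\subset F^{M-1}\subset\cdots\subset F^0=\A^*.$$

Suppose that $\ka=\ell+\hv$ and that the weights are of level $\ell$. By theorems of Ramadas \cite{Ram} and Belkale \cite{Bel}, one then has $\VV_\ell^*\subset F^M$. The spaces $\VV^*_L$ with $L>\ell$ are in general not flat for this $\ka$, and neither are the spaces $F^p$. One is led to ask how they are related.

\begin{question}\label{q:main}
With notation as above, is $F^{M-k}$ contained in $\VV^*_{\ell+k+1}$ for every $k\geq0$?
\end{question}

Belkale, Fakhruddin and Mukhopadhyay conjectured a positive answer \cite[\S1.6.1]{BFM}. We prove their conjecture.

\subsection{Main Results}

Our main theorem allows $\ka$ to be rational.

\begin{thm}\label{thm:main}
Let $\ka\geq\hv$ be a rational number, and put $\ell=\lfloor\ka\rfloor-\hv$. Suppose that $\la_1,\dots,\la_n,\nu$ are of level $\ell+1$. Then, for all distinct $z_1,\dots,z_n$ and all $k\ge0$,
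$$F^{M-k}\KZ_\ka\subset\VV^*_{\ell+k+1}.$$
\end{thm}

\begin{rmk}
In \cite{BFM} the conjecture is stated for $\ka=\ell+\hv$ and weights of level $\ell$, in the equivalent form
$$F^{M-k}(\KZ_\ka/\VV_\ell^*)\subset\VV^*_{\ell+k+1}/\VV^*_\ell.$$
It is accompanied there by an assertion on the weight filtration, namely that $\KZ_\ka/\VV^*_\ell$ has weights $>M$. We do not address that assertion.
\end{rmk}

We deduce Theorem \ref{thm:main} from a statement about explicit classes for the dual local system. Let $S$ be the Shapovalov form on $V$. For $u\in V[\nu]$ we set
$$[u]:=[\Omega(S(u,\cdot))]\in H^M(U,\cL_{-\ka}).$$

\begin{thm}\label{thm:dual}
Keep the hypotheses of Theorem \ref{thm:main}. Let $j\ge0$ and $p=\ell+1-(\nu,\theta)+j$. Then
$$[T^pu]\in F^jH^M(U,\cL_{-\ka})\qquad\text{for all } u\in V[\nu+p\theta].$$
\end{thm}

\subsection{Applications}

The dimension of $\VV^*_L$ is given by the Verlinde formula. Theorem \ref{thm:main} therefore gives explicit constraints on the Hodge numbers.

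\begin{cor}
Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item For all $k\ge 0$, one has $\sum_{p\ge M-k}\dim\mathrm{Gr}_F^p\KZ_\ka\le\dim\VV^*_{\ell+k+1}$.
\item If $L>\ell$ and $\VV_L^*\ne\A^*$, then $\mathrm{Gr}^p_F\KZ_\ka\neq0$ for some $p\le M-(L-\ell)$.
\end{enumerate}
\end{cor}

The first part is immediate, and the second follows by taking $k=L-\ell-1$.

\subsection{Historical/Related work}

The square integrability of the forms attached to conformal blocks of level $\ell$ is due to Ramadas \cite{Ram} for $\mathfrak{sl}_2$, and to Belkale \cite{Bel} in general. Belkale and Mukhopadhyay \cite{BM} proved a converse for classical $\g$ and $G_2$. The mixed Hodge structure on $\A^*$ was introduced by Looijenga \cite{Loo}. Its construction was completed by Belkale, Brosnan and Mukhopadhyay \cite{BBM}, who showed that $F^M\cap W_M=\VV_\ell^*$ for classical $\g$ and $G_2$, and who raised the question of describing the Hodge filtration. A cohomological description of $\VV_\ell^*$ for all $\g$ is given in \cite{BF1}.

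The article \cite{BFM} gives an algorithm for the Hodge numbers when $\g=\mathfrak{sl}_n$, and the conjecture is based on computations with that algorithm. The weight filtration is studied in \cite{BF2}. We do not know of an earlier answer to Question \ref{q:main}, even for $\mathfrak{sl}_2$.

Several of our tools have precedents. Estimating forms along the strata where variables collide is the method of \cite{Ram,Bel}. The description of current correlators by their poles is as in Feigin--Stoyanovsky \cite{FS}. Lemma \ref{lem:theta} is a relative of the resonance relations of \cite{FSV}. Deformation of exponents is used systematically in the study of Hodge filtrations by Davis and Vilonen \cite{DV}. The main new ingredient is Proposition \ref{prop:key}, which bounds the local Hodge order of forms that are far from being square integrable.

\subsection{Contents}

In Section \ref{sec:prelim} we recall the Hodge structure $\KZ_\ka$, prove an extension lemma for the Hodge filtration on meromorphic forms, and set up a calculus of correlators.

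In Section \ref{sec:special} we prove Theorem \ref{thm:dual} when $(\nu,\theta)$ is as large as possible. The class $[T^pu]$ is represented by a form containing $p$ copies of a translation invariant correlator of weight $\theta$. We show that each copy raises the Hodge filtration by one step.

In Section \ref{sec:general} we reduce the general case to this one, by adding a marked point and letting it tend to infinity. We then deduce Theorem \ref{thm:main} by duality and by a deformation of $\ka$.

\medskip
\noindent{\bf Notation:} We fix a decomposition $\g=\n_-\oplus\h\oplus\n_+$ and normalize the invariant form by $(\theta,\theta)=2$. We write $Q^+$ for the monoid generated by the simple roots, $\hgt$ for the height, and $\rho$ for half the sum of the positive roots. Thus $(\rho,\theta)=\hv-1$, and $(\rho,\beta)=(\beta,\beta)/2\le 1$ for simple $\beta$.

We choose root vectors $f_\delta\in\n_-$. For simple $\beta$ we choose $e_\beta\in \n_+$ so that $h_\beta=[e_\beta,f_\beta]$ satisfies $\la(h_\beta)=(\la,\beta)$. The product of the highest weight vectors is $v\in V$. The form $S$ is the product of the Shapovalov forms of the factors, for which $e_\beta$ is adjoint to $f_\beta$; we let $e_\theta$ be the adjoint of $f_\theta$. For $\xi\in V^*$ and an operator $y$ on $V$, we write $\xi y$ for $\xi\circ y$.

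\section{Preliminaries}\label{sec:prelim}

\subsection{The KZ Hodge structures}\label{sec:KZ}

Let $\Sigma$ be the group of permutations of $\{1,\dots,M\}$ which preserve $a\mapsto\beta_a$. Let $P$ be a $\Sigma$-equivariant smooth projective compactification of $U$ whose boundary $E=\bigcup E_i$ has simple normal crossings. Let $a_i$ be the residue of $\eta_\ka$ along $E_i$.

Let $K_\ka$ be the complex on $P$ obtained from $\cL_\ka$ by extension by zero along the $E_i$ with $a_i\in\Z_{>0}$, and by derived direct image along the other $E_i$. Define $K'_\ka$ in the same way, with $\Z_{\ge0}$ in place of $\Z_{>0}$. We call $\ka$ \emph{non-resonant} if no $a_i$ is a non-zero integer. In this case $K_\ka$ and $K'_\ka$ compute $H^*(U,\cL_\ka)$ and $H_c^*(U,\cL_\ka)$.

Let $A^q$ be the space of logarithmic $q$-forms on $U$. We use the following known results.

\begin{thm}\label{thm:known}
Let $\ka\in\Q^\times$.
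\begin{enumerate}
\item The complex $K_\ka$ is quasi-isomorphic to $(\Omega_P^\bullet(\log E),d+\eta_\ka)$, and
$$H^M(P,K_\ka)=A^M/(\eta_\ka\wedge A^{M-1}).$$
In particular, this vector space does not depend on $\ka$.
\item The map $\Psi\mapsto[\Omega(\Psi)]$ is injective on $\A^*$. Its image is the sign-isotypic part, for $\Sigma$, of the image of $H^M(P,K'_\ka)\to H^M(P,K_\ka)$.
\item Let $\ka$ be non-resonant. Regard the map $H^M_c(U,\cL_\ka)\to H^M(U,\cL_\ka)$ as an element of $H^M(U,\cL_\ka)\otimes H^M(U,\cL_{-\ka})$ by Poincar\'e duality. Its sign-isotypic component is a non-zero multiple of $\sum_r[\Omega(\xi_r)]\otimes[\Omega(\xi_r)]$, where $(\xi_r)$ is a basis of $V[\nu]^*$ which is orthonormal for the form induced by $S$.
\end{enumerate}
\end{thm}

Part (1) is due to Looijenga; see \cite[\S\S1.3, 2]{BBM}. Part (2) is proved in \cite{Loo,BBM} for $\nu=0$, and in the appendix of \cite{BFM} for all $\nu$. Part (3) combines the formula of \cite[\S\S1.1--1.3]{BBM}, valid for any weighted arrangement, with \cite[Theorem 6.6]{SV}. The mixed Hodge structure $\KZ_\ka$ on $\A^*$ is by definition the one given by (2).

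\subsection{The Hodge filtration on meromorphic forms}\label{sec:hodge}

Let $X$ be a smooth variety of dimension $N$, let $D\subset X$ be a hypersurface, and let $\cL$ be a rank one local system with finite monodromy on $X\setminus D$. Let $\cM=\cM(X,D,\cL)$ be the right $\mathcal D$-module of $\cL$-valued $N$-forms which are meromorphic along $D$. We write its sections as multivalued forms.

The module $\cM$ is an eigen-summand of a mixed Hodge module, so it has a Hodge filtration $F_\bullet\cM$. We index this so that $F_{-1}\cM=0$, and $F_0\cM=\cM$ away from $D$. The following facts are part of Saito's theory \cite{Sa1,Sa2}.

\begin{enumerate}
\item[(H1)] The $F_k\cM$ are coherent $\cO$-modules, and they are local in the analytic topology. Lie derivatives along holomorphic vector fields map $F_k$ to $F_{k+1}$.
\item[(H2)] One has $F_k(\cM_1\boxtimes\cM_2)=\sum_iF_i\cM_1\boxtimes F_{k-i}\cM_2$. For $(X,D)=(\C,0)$ with coordinate $r$, the sheaf $F_k\cM$ is generated by the sections $r^d\,dr/r$ with $d\ge-k$.
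\item[(H3)] Let $\pi:Y\to X$ be a projective morphism, finite and surjective over $X\setminus D$, with $Y$ smooth. The trace of forms maps $\pi_*F_k\cM(Y,\pi^{-1}D,\pi^*\cL)$ to $F_k\cM$. Wherever $\pi$ is transversal to a Whitney stratification of $(X,D)$, pull-back of forms preserves $F_k$.
\item[(H4)] If $X$ is projective, a global section of $F_k\cM$ defines a class in $F^{N-k}H^N(X\setminus D,\cL)$.
\end{enumerate}

Now let $X_1=\C^N$ carry a $\Gm$-action with positive weights $w_1,\dots,w_N$, and let $D_1$ be an invariant hypersurface containing $0$. Let $\cM_1=\cM(X_1,D_1,\cL_1)$, let $\cM_2=\cM(X_2,D_2,\cL_2)$ be arbitrary, and put $\cM=\cM_1\boxtimes\cM_2$. A section is \emph{homogeneous of degree $d$} if the Lie derivative along the Euler field of $X_1$ multiplies it by $d$. Near a point of $Z=\{0\}\times X_2$, every section has an expansion into homogeneous components.

\begin{lem}\label{lem:extension}
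Let $\sigma$ be a section of $\cM$ near a point of $Z$, and let $i\geq 0$ be an integer. Suppose that $\sigma$ lies in $F_k\cM$ away from $Z$, and that all its homogeneous components have degree $\ge-i$. Then $\sigma\in F_{k+i}\cM$.
\end{lem}

\begin{proof}
We use Kawamata's covering trick. Let $w$ be a common multiple of the weights. The weighted homogeneous polynomials of degree $w$ have no base point on $X_1\setminus0$. Let $g_1,\dots,g_N$ be general such polynomials. They have no common zero on $X_1\setminus0$, and they define there a normal crossings divisor which is transversal to a Whitney stratification of $(X_1,D_1)$. Hence
$$Y^\circ=\{(x,u)\in (X_1\setminus 0)\times\C^N\mid u_l^w=g_l(x)\text{ for all }l\}$$
is smooth, and its projection to $X_1\setminus0$ is finite and transversal to the stratification.

Give the $u_l$ weight one. Then $\Gm$ acts freely on $Y^\circ$, with smooth projective quotient. Let $Y$ be the line bundle obtained by adding a zero section to $Y^\circ$, and let $\pi:Y\times X_2\to X_1\times X_2$ be the resulting projective morphism. By (H3), $\pi^*\sigma$ lies in $F_k$ away from the zero section.

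Trivialize $Y$ locally, with fiber coordinate $r$. The module of forms on $Y\times X_2$ is then the external product of a module on $(\C_r,0)$ and a module $\mathcal N$. Moreover,
$$\pi^*\sigma=\sum_{d\ge-i}r^d\,\frac{dr}{r}\wedge\sigma_d$$
with $\sigma_d\in\mathcal N$. Restricting to $r\ne0$ shows that all $\sigma_d$ lie in $F_k\mathcal N$. By (H2), $\pi^*\sigma\in F_{k+i}$. The lemma follows by taking the trace.
\end{proof}

We apply this to colored symmetric products. If $\gamma=\sum m_\beta\beta\in Q^+$ has height $M$ and $C$ is a smooth curve, put $C^\gamma=\prod_\beta\Sym^{m_\beta}C$. This is a smooth variety of dimension $M$. Its points are formal sums $\sum_y\gamma_y\cdot y$ with $\gamma_y\in Q^+$ and $\sum\gamma_y=\gamma$. Put
$$\Phi=\prod_{a<b}(t_a-t_b)^{(\beta_a,\beta_b)/\ka}\prod_{a,i}(t_a-z_i)^{-(\la_i,\beta_a)/\ka},\qquad dt=dt_1\wedge\cdots\wedge dt_M,$$
so that $d\log\Phi=\eta_{-\ka}$. The forms $g\,\Phi\,dt$, with $g$ invariant under $\Sigma$, are the sections of a module $\cM$ of the above type on $(\PP^1)^\gamma$. Here the complement of $D$ is $U/\Sigma$, and its cohomology in (H4) is the sign-isotypic part of $H^M(U,\cL_{-\ka})$.

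The definitions of $\Phi$ and $\cM$ make sense for any $\gamma\in Q^+$ and any set of marked points, possibly empty. Near $\sum\gamma_y\cdot y$, the module $\cM$ is an external product indexed by the points $y$. For $y\in\C$, the factor at $y$ is the module attached to $\gamma_y$, with the single marked point $z_i$ if $y=z_i$, and with no marked point otherwise. We will repeatedly use the identity
\begin{equation}\label{eq:pairs}
\sum_{a<b}(\beta_a,\beta_b)=\tfrac12(\gamma,\gamma)-(\rho,\gamma).
\end{equation}

\subsection{Correlators}\label{sec:corr}

In this section we allow $n=0$, in which case $V=\C$.

\begin{dfn}
A \emph{correlator} of weight $\gamma$ is a collection $G=(G_m)_{m\ge0}$ of rational functions
$$G_m=G(x_1,t_1;\dots;x_m,t_m;w)$$
of $t_1,\dots,t_m$, depending linearly on each $x_a\in\n_-$ and on $w\in V$, with the following properties.
\begin{enumerate}
\item $G_m$ is symmetric in the pairs $(x_a,t_a)$. On weight vectors it vanishes unless the weights of the $x_a$ and of $w$ add up to $\sum\la_i-\gamma$.
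\item The only poles of $G_m$ on $\C^m$ are simple poles along $t_a=t_b$ and $t_a=z_i$, and
\begin{align*}
\mathrm{Res}_{t_1=t_2}\,G(x_1,t_1;x_2,t_2;\dots;w)&=G([x_1,x_2],t_2;\dots;w),\\
\mathrm{Res}_{t_1=z_i}\,G(x_1,t_1;x_2,t_2;\dots;w)&=G(x_2,t_2;\dots;x_1^{(i)}w).
\end{align*}
\end{enumerate}
We say that $G$ has \emph{length $\ge j$} if $G_m=0$ for $m<j$. If $n=0$, we call $G$ \emph{unmarked}. To a correlator of weight $\gamma=\beta_1+\dots+\beta_M$ we attach the section
$$\sigma(G):=G(f_{\beta_1},t_1;\dots;f_{\beta_M},t_M;v)\,\Phi\,dt$$
of $\cM$.
\end{dfn}

We abbreviate a list of pairs $(x_a,t_a)$ by $I$. If $B$ is unmarked, the formula
$$(BG)(I;w)=\sum_{I=I'\sqcup I''}B(I')\,G(I'';w)$$
defines a correlator. In this way the unmarked correlators span a commutative algebra, which acts on all correlators. Weights and lower bounds for the length add under this product.

\begin{ex}\label{ex:corr}
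\begin{enumerate}
\item Call $G$ \emph{decaying} if each $G_m$ tends to $0$ when one variable tends to $\infty$. Such a correlator is determined by $G_0\in V^*$, by induction on $m$. Every weight vector $\xi\in V^*$ occurs as $G_0$, and we denote the corresponding correlator by $\omega_\xi$. For one marked point $z$,
$$\omega_\xi(I;w)=\sum_{(a_1,\dots,a_m)}\frac{\xi(x_{a_1}\cdots x_{a_m}w)}{(t_{a_1}-t_{a_2})\cdots(t_{a_{m-1}}-t_{a_m})(t_{a_m}-z)},$$
where the sum is over all orderings of $I$. For several marked points, one also sums over all ways of distributing $I$ among them. This is the Schechtman--Varchenko formula, so $\sigma(\omega_\xi)=\Phi\,\Omega(\xi)$.

\item Let $\delta$ be a positive root. Choose a functional $\zeta$ on $U(\n_-)$, supported in weight $-\delta$, with $\zeta(f_\delta)=1$. Then
$$\Gamma_\delta(I)=\sum_{(a_1,\dots,a_m)}\frac{\zeta(x_{a_1}\cdots x_{a_m})}{(t_{a_1}-t_{a_2})\cdots(t_{a_{m-1}}-t_{a_m})}\qquad(m\geq1)$$
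is a translation invariant unmarked correlator of weight $\delta$ and length $\ge1$. We put $\Theta:=\Gamma_\theta$.

\item Let $\beta$ be simple and let $\varphi$ be a polynomial. There is an unmarked correlator $\langle\varphi\rangle_\beta$ whose only non-zero component is $(f_\beta,t)\mapsto\varphi(t)$. Note that $\langle1\rangle_\beta=\Gamma_\beta$.
\end{enumerate}
\end{ex}

Suppose that $G$ is unmarked, or has $0$ as its only marked point. We say that $G$ has \emph{energy} $e$ if each $G_m$ is homogeneous of degree $e-m$. Every such $G$ is the sum of its components of fixed energy, and these are again correlators.

\begin{lem}\label{lem:energy}
A non-zero correlator of length $\ge j$ and energy $e$ satisfies $e\ge j$. The map $G\mapsto G_j$ identifies the span of the unmarked correlators of length $\ge j$ and energy $j$ with $\Sym^j(\n_-^*)$. These correlators are the homogeneous polynomials of degree $j$ in the $\Gamma_\delta$.
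\end{lem}

\begin{proof}
The first non-zero component $G_m$ has no residues. It is therefore a polynomial, and so $e\ge m$. This proves the first assertion and the injectivity in the second. The monomials in the $\Gamma_\delta$ map to a basis of $\Sym^j(\n_-^*)$.
\end{proof}

We now define some operators on correlators. First, we allow one argument of $G$ to lie in $\h$, by setting
$$G(h,t;I;w)=\sum_{b\in I}\frac{G(\dots;[h,x_b],t_b;\dots;w)}{t-t_b}+\sum_i\frac{G(I;h^{(i)}w)}{t-z_i}.$$
On weight vectors, the right side is $G(I;w)$ times a sum of simple fractions whose numerators are the weights evaluated on $h$. Since weights are additive, the two residue formulas remain valid for the extended functions.

If $\beta$ is simple, then $[e_\beta,\n_-]\subset\h\oplus\n_-$. For a polynomial $\varphi$ we may therefore define
$$(E_\beta^\varphi G)(I;w)=\sum_{a\in I}\varphi(t_a)\,G(\dots;[e_\beta,x_a],t_a;\dots;w)+\sum_i\varphi(z_i)\,G(I;e_\beta^{(i)}w).$$
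We write $E_\beta$ for $E^1_\beta$.

\begin{lem}\label{lem:operators}
Let $G$ be a correlator of weight $\gamma-\beta$ and length $\ge j$.
\begin{enumerate}
\item $E^\varphi_\beta G$ is a correlator of weight $\gamma$ and length $\ge j$. For unmarked $B$ one has $E^\varphi_\beta(BG)=(E_\beta^\varphi B)G+B\,E_\beta^\varphi G$. Moreover, $E_\beta\omega_\xi=\omega_{\xi e_\beta}$.
\item The form $\sigma(E_\beta^\varphi G-\ka\langle\varphi'\rangle_\beta G)$ is exact on $U$.
\item If $\sigma(\langle t^i\rangle_\beta G)\in F_k\cM$ on $\C^\gamma$ for all $i\ge0$, then $\sigma(E_\beta G)\in F_{k+1}\cM$ on $\C^\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The residue formulas for $E^\varphi_\beta G$ follow from those for $G$ and from the identities
$$[e_\beta,[x,y]]=[[e_\beta,x],y]+[x,[e_\beta,y]],\qquad e_\beta xw=[e_\beta,x]w+xe_\beta w.$$
The component $(E^\varphi_\beta G)_m$ involves only $G_m$ and $G_{m-1}$, which gives the bound on the length. The Leibniz rule is immediate from the definitions. Finally, $E_\beta\omega_\xi$ is decaying, and its $0$-th component is $\xi e_\beta$.

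(2) For an index $a$ with $\beta_a=\beta$, let $G_{\hat a}$ be the value of $G$ on $v$ and on the pairs $(f_{\beta_b},t_b)$ with $b\ne a$. Inserting $h_\beta$ at $t_a$ multiplies $G_{\hat a}$ by $-\ka\,\partial_{t_a}\log\Phi$. Hence
\begin{equation}\label{eq:exact}
\sigma(E_\beta^\varphi G-\ka\langle\varphi'\rangle_\beta G)=-\ka\sum_{\beta_a=\beta}\partial_{t_a}\big(\varphi(t_a)\,G_{\hat a}\,\Phi\big)\,dt.
\end{equation}

(3) By \eqref{eq:exact}, $\sigma(E_\beta G)=-\ka\,\Lie_A(\Phi\,dt)$, where $A=\sum_{\beta_a=\beta}G_{\hat a}\,\partial_{t_a}$. The meromorphic vector field $A$ is $\Sigma$-invariant. The power sums $y_i=\frac1i\sum_{\beta_a=\beta}t_a^i$, for $1\le i\le m_\beta$, together with those for the other simple roots, are coordinates on $\C^\gamma$. In these coordinates $A=\sum_iA(y_i)\,\partial/\partial y_i$, and
$$A(y_i)\,\Phi\,dt=\sigma(\langle t^{i-1}\rangle_\beta G).$$
Cartan's formula now gives
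$$\sigma(E_\beta G)=-\ka\sum_i\Lie_{\partial/\partial y_i}\,\sigma(\langle t^{i-1}\rangle_\beta G),$$
and we conclude by (H1).
\end{proof}

\begin{lem}\label{lem:kostant}
Let $G$ be an unmarked correlator of weight $\gamma$, length $\ge j$ and energy $j$. If $\hgt(\gamma)>j$, then $G=\sum_\beta E_\beta G^\beta$ for some unmarked correlators $G^\beta$ of length $\ge j$.
\end{lem}

\begin{proof}
Identify $\n_-$ with $\g/(\h\oplus\n_+)$, and its dual with $\n_+$. Under the isomorphism of Lemma \ref{lem:energy}, $E_\beta$ becomes $-\mathrm{ad}\,e_\beta$ acting on $\Sym^j(\n_+)$. It therefore suffices to show that all weights of the $\n_+$-coinvariants of $\Sym^j(\n_+)$ have height $j$.

The dual of this space consists of the polynomials of degree $j$ on $\n_+$ which are invariant under the corresponding unipotent group. The orbit of a regular nilpotent $x\in\n_+$ under that group is $x+[\n_+,\n_+]$ \cite[\S5]{Ko}. An invariant polynomial is thus a polynomial in the simple root coordinates, and the claim follows.
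\end{proof}

\section{Proof of Theorem \ref{thm:dual}: $(\nu,\theta)$ large}\label{sec:special}

Throughout this section $\ka\ge\hv$ is rational, and we assume that
\begin{equation}\label{eq:alcove}
(\la_i+\rho,\theta)\le\ka\qquad\text{for all } i.
\end{equation}
Equivalently, the $\la_i$ are of level $\lfloor\ka\rfloor-\hv+1$.

\subsection{Reductions and Key Proposition}

We shall prove the following statement. Its first part contains the case $(\nu,\theta)=\ell+1$ of Theorem \ref{thm:dual}. Its second part will be needed only for $E_8$.

\begin{thm}\label{thm:special}
Put $p_0=\ka-(\nu+\rho,\theta)$. Let $p\ge0$ and $u\in V[\nu+p\theta]$.
\begin{enumerate}
\item If $p_0\le1$, then $[T^pu]\in F^pH^M(U,\cL_{-\ka})$.
\item If $p_0\le2$ and $\g$ is simply laced, then $[T^pu]\in F^{p-1}H^M(U,\cL_{-\ka})$.
\end{enumerate}
\end{thm}

We first replace the logarithmic representative of $[T^pu]$ by a better one.

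\begin{lem}\label{lem:theta}
Let $\xi=S(u,\cdot)$. Then $[T^pu]$ is a scalar multiple of the class of $\sigma(\Theta^p\omega_\xi)$.
\end{lem}

\begin{proof}
Let $\equiv$ denote congruence modulo the span of the correlators $E_\beta G$ and $E^t_\beta G-\ka\Gamma_\beta G$. By Lemma \ref{lem:operators} (2), congruent correlators have the same class. Put $T_\delta=\sum_iz_ie_\delta^{(i)}$, for $\delta$ simple or $\delta=\theta$. Then $S(T^pu,\cdot)=\xi T_\theta^p$. It is therefore enough to show, for every weight vector $\xi\in V^*$ and every $q\ge0$, that
\begin{equation}\label{eq:step}
\Theta^q\omega_{\xi T_\theta}\equiv c\,\Theta^{q+1}\omega_\xi\qquad\text{for some }c\in\C.
\end{equation}

\noindent{\bf Step 1:} Fix a simple root $\alpha$. By Lemma \ref{lem:energy}, each $E_\beta\Gamma_\delta$ is linear in the $\Gamma$'s. In particular $E_\beta\Theta=0$, since $\theta+\beta$ is not a root. The correlator $E_\alpha^t\Theta$ has energy $2$, and it has length $\ge2$ because its weight $\theta+\alpha$ is not a root. So it is quadratic in the $\Gamma$'s. Next, we have
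\begin{equation}\label{eq:Et}
E_\alpha^t\omega_\xi=\omega_{\xi T_\alpha}+\sum_{\delta>0}\Gamma_\delta\,\omega_{\xi[e_\alpha,f_\delta]}.
\end{equation}
Indeed, the residue theorem shows that $t\,\omega_\xi(x,t;I;w)\to\omega_{\xi x}(I;w)$ as $t\to\infty$, for $x\in\h\oplus\n_-$. Evaluate $E_\alpha^t\omega_\xi$ and the sum over $\delta$ on $(x,t;I;w)$, and let $t\to\infty$. Both tend to $\omega_{\xi[e_\alpha,x]}(I;w)$. Their difference is thus decaying, and its $0$-th component is $\xi T_\alpha$.

\noindent{\bf Step 2:} Up to a non-zero scalar, $T_\theta$ is an iterated commutator of $T_\alpha$ with elements $e_\beta$. Hence it is a linear combination of operators $yT_\alpha y'$, where $y$ and $y'$ are monomials in the $e_\beta$. For every $\xi'$ we have $\Theta^q\omega_{\xi' e_\beta}=E_\beta(\Theta^q\omega_{\xi'})\equiv0$. So only the terms with $y'=1$ contribute to the left side of \eqref{eq:step}.

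Apply $E^t_\alpha-\ka\Gamma_\alpha$ to $\Theta^q\omega_{\xi y}$ and use Step 1. We find that $\Theta^q\omega_{\xi yT_\alpha}$ is congruent to a linear combination of correlators $B\,\omega_{\xi y''}$. Here $B$ is a monomial of degree $q+1$ in the $\Gamma$'s, $y''\in U(\g)$ is a weight vector, and the weights of $B$ and $y''$ add up to $(q+1)\theta$.

\noindent{\bf Step 3:} We have $U(\g)=U(\h\oplus\n_-)\,U(\n_+)$, and $B\,\omega_{\xi' e_\beta}\equiv-(E_\beta B)\,\omega_{\xi'}$. We may therefore assume that $y''\in U(\h\oplus\n_-)$. Then $y''$ has weight $\le0$, while $B$ has weight $\le(q+1)\theta$. Both inequalities must be equalities. Hence $B=\Theta^{q+1}$ and $y''\in U(\h)$, which proves \eqref{eq:step}.
\end{proof}

The correlator $\Theta^p\omega_\xi$ has length $\ge p$. The next proposition turns this into a statement about the Hodge filtration.

\begin{prop}\label{prop:key}
Assume \eqref{eq:alcove}. Let $G$ be a correlator of length $\ge j$, whose weight $\gamma\in Q^+$ has height $M$. Then $\sigma(G)\in F_{M-j}\cM$ on $\C^\gamma$.
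\end{prop}

We postpone the proof to Section \ref{sec:keyproof}, and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:special}]
Let $\sigma=\sigma(\Theta^p\omega_\xi)$. By Lemma \ref{lem:theta} and (H4), it suffices to show that $\sigma$ lies in $F_{M-p}\cM$ in case (1), and in $F_{M-p+1}\cM$ in case (2), on all of $(\PP^1)^\gamma$. By Proposition \ref{prop:key}, $\sigma\in F_{M-p}\cM$ on $\C^\gamma$.

Consider a point $x$ of $(\PP^1)^\gamma$ at which $\infty$ has coefficient $\gamma_\infty\ne0$. Let $J$ be the corresponding set of variables. Write $\gamma_\infty=q\theta+\gamma'$ with $\gamma'\in Q^+$ and $q$ maximal. We use the $\Gm$-action which scales the coordinate $1/t$, and we estimate the degrees of the homogeneous components of $\sigma$. For this, replace $t_a$ by $\Lambda t_a$ for $a\in J$, and let $\Lambda\to\infty$. By \eqref{eq:pairs}, $\Phi$ is of order $\Lambda^{-b/\ka}$, where
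$$b=\tfrac12(\gamma_\infty,\gamma_\infty)+(\nu+\rho,\gamma_\infty).$$

Each term of $\Theta^p\omega_\xi$ is a product of chains, as in Example \ref{ex:corr}. In a chain of $\omega_\xi$, the number of linear factors which involve a variable of $J$ is at least the number of variables of $J$ in the chain. The same holds for a chain of $\Theta$, unless all its variables lie in $J$. In that case there is one factor fewer. At most $q$ chains are of this last kind, so $\sigma=O(\Lambda^{q-b/\ka})$. Since $\theta$ and $\nu$ are dominant, all homogeneous components of $\sigma$ have degree $d$ with
\begin{equation}\label{eq:infinity}
\ka d\ \ge\ b-\ka q\ \ge\ q(q-p_0)+(\rho,\gamma').
\end{equation}

We now apply Lemma \ref{lem:extension}, by induction on $\hgt(\gamma_\infty)$. Note that at the points near $x$ which do not lie on $Z$, the coefficient of $\infty$ is strictly smaller than $\gamma_\infty$.

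In case (1), the right side of \eqref{eq:infinity} is never negative. So $\sigma\in F_{M-p}$ everywhere.

In case (2), we have $(\rho,\gamma')\ge1$ if $\gamma'\ne0$. The right side of \eqref{eq:infinity} can therefore be negative only if $\gamma_\infty=\theta$, and then $d\ge-1/\ka\geq -1$. It follows that $\sigma\in F_{M-p}$ at the points with $\gamma_\infty<\theta$, and that $\sigma\in F_{M-p+1}$ at the points with $\gamma_\infty=\theta$. At all other points $d\geq0$, so $\sigma\in F_{M-p+1}$ everywhere.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:keyproof}

We argue by induction on $M$ and, for fixed $M$, by descending induction on $j$. There is nothing to prove if $M=0$. If $j>M$, then $G=0$.

\medskip
\noindent{\bf Step 1: Localization.} Let $x=\sum\gamma_y\cdot y$ be a point of $\C^\gamma$, where $y$ runs over a finite set containing the marked points. Suppose that, for each $y$, the proposition is known for all correlators of weight $\gamma_y$ which are marked only at $y$ (if $y=z_i$), or unmarked (otherwise). We claim that $\sigma(G)\in F_{M-j}$ near $x$.

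Restrict the functions $G_m$ to the regions where each variable is close to a prescribed point $y$, with total weight $\gamma_y$ at $y$. Expand them into components which are homogeneous about each $y$ separately. The residue formulas hold for the variables near each $y$. Hence each component of fixed energies lies in the tensor product, over $y$, of the spaces of correlators at $y$.

Such a component vanishes when the total number of variables is less than $j$. So it is a finite sum of tensors $\bigotimes_yG^y$, where $G^y$ has length $\ge j_y$ and $\sum j_y\ge j$. Up to a unit, this tensor contributes $\boxtimes_y\,\sigma(G^y)$ to $\sigma(G)$, and this lies in $F_{M-j}$ by (H2).

All the sections involved have poles of bounded order, so they lie in one coherent subsheaf of $\cM$. The expansion converges there in the $\mathfrak m_x$-adic topology. The claim now follows from Krull's intersection theorem.

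By induction on $M$, the claim applies at every point $x$ which is supported at two or more points of $\C$. If $x=\gamma\cdot y$, the same argument uses only correlators at $y$ of length $\geq j$. It remains to treat unmarked correlators and correlators with one marked point.

\medskip
\noindent{\bf Step 2: Unmarked correlators.} If $M=1$, the divisor $D$ does not meet $\C^\gamma$ and the assertion is trivial. Let $M\ge2$. We may assume that $G_j\ne0$. Then $\gamma$ is a sum of $j$ positive roots, so
\begin{equation}\label{eq:rho}
(\rho,\gamma)\le j(\hv-1)\le j\ka.
\end{equation}

Put $c=\frac1M\sum t_a$. Then $\C^\gamma=X_1\times\C$, where $c$ is the coordinate on the second factor and $X_1=\{c=0\}$ is an affine space with positive weights. The module $\cM$ is a product accordingly. By Step 1, $\sigma(G)\in F_{M-j}$ away from $Z=\{0\}\times\C$.

Expand $G$ by energy about the point $c$. By \eqref{eq:pairs}, the component of energy $e$ contributes a section which is homogeneous on $X_1$ of degree
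$$d_e=e-1+\frac{\frac12(\gamma,\gamma)-(\rho,\gamma)}{\ka}.$$
Only $e\ge j$ occurs, by Lemma \ref{lem:energy}. By \eqref{eq:rho}, we have $d_e\ge0$ for $e>j$. If $j=M$, then also $d_M\ge M-1-M/\ka\ge0$, since $\ka\geq2$. In this case we conclude by Lemma \ref{lem:extension}.

Suppose that $j<M$. The component of energy $j$ depends polynomially on $c$. It thus has the form $\sum_rc^rB_r$, where the $B_r$ are unmarked correlators of length $\ge j$ and energy $j$. These are translation invariant by Lemma \ref{lem:energy}.

By Lemma \ref{lem:kostant}, each $B_r$ is a sum of terms $E_\beta G^\beta$, with $G^\beta$ of length $\ge j$. The correlators $\langle t^i\rangle_\beta G^\beta$ have weight $\gamma$ and length $\ge j+1$. By descending induction, their sections lie in $F_{M-j-1}$. Lemma \ref{lem:operators} (3) now gives $\sigma(B_r)\in F_{M-j}$.

Finally, $\sigma(G)-\sum_rc^r\sigma(B_r)$ lies in $F_{M-j}$ away from $Z$, and all its homogeneous components have degree $\ge0$. So it lies in $F_{M-j}$, by Lemma \ref{lem:extension}.

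\medskip
\noindent{\bf Step 3: One marked point.} We may assume that the marked point is $0$; let $\la$ be its weight. By Steps 1 and 2, $\sigma(G)\in F_{M-j}$ away from the origin of $\C^\gamma$.

Say that $w\in V_\la[\la-\gamma']$ has \emph{depth} $\hgt(\gamma')$. The depth of $G$ is the largest depth of a vector $w$ for which $G(\,\cdot\,;w)\neq0$. We use a further induction on the depth $d$ of $G$.

Suppose that $d=0$. We may assume that $G_j\ne0$, and then $\gamma$ is a sum of $j$ positive roots. By \eqref{eq:alcove}, $(\la+\rho,\gamma)\le j\ka$. The component of $G$ of energy $e\ge j$ gives a section on $\C^\gamma$ of degree
$$e+\frac{\frac12(\gamma,\gamma)-(\la+\rho,\gamma)}{\ka}\ \ge\ 0.$$
So $\sigma(G)\in F_{M-j}$ by Lemma \ref{lem:extension}.

Suppose that $d>0$. The restriction of $G$ to vectors of depth $d$ has no poles at $0$, because the residues there involve vectors of larger depth. This restriction is therefore of the form $\sum_rB_r\otimes\xi_r$. Here the $B_r$ are unmarked correlators of length $\ge j$, and the $\xi_r\in V_\la^*$ are weight vectors supported in depth $d$.

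Since $V_\la$ has no singular vector of positive depth, we can write $\xi_r=\sum_\beta\xi_{r,\beta}\,e_\beta$, with $\xi_{r,\beta}$ supported in depth $d-1$. Put $G^\beta=\sum_rB_r\,\omega_{\xi_{r,\beta}}$. This correlator has length $\ge j$, and by Lemma \ref{lem:operators} (1),
$$\sum_\beta E_\beta G^\beta=\sum_rB_r\,\omega_{\xi_r}+\sum_{r,\beta}(E_\beta B_r)\,\omega_{\xi_{r,\beta}}.$$
Hence $G-\sum_\beta E_\beta G^\beta$ has length $\ge j$ and depth $<d$, so its section lies in $F_{M-j}$. As in Step 2, descending induction on $j$ and Lemma \ref{lem:operators} (3) give $\sigma(E_\beta G^\beta)\in F_{M-j}$. This completes the proof. \qed

\section{Proof of Theorems \ref{thm:dual} and \ref{thm:main}: the general case}\label{sec:general}

\subsection{Adding a marked point}

Let $\mu$ be a dominant integral weight, with highest weight vector $v_\mu\in V_\mu$. Add a marked point $s$ of weight $\mu$, and replace $\nu$ by $\nu+\mu$. This does not change $\gamma$ or $M$. We denote by $U_s$ the complement of the new arrangement.

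\begin{prop}\label{prop:limit}
Let $\ka>0$ and $u\in V[\nu]$. Suppose that $[u\otimes v_\mu]\in F^jH^M(U_s,\cL_{-\ka})$ for all $s\notin\{z_1,\dots,z_n\}$. Then $[u]\in F^jH^M(U,\cL_{-\ka})$.
\end{prop}

We first deduce Theorem \ref{thm:dual} from the proposition.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Put $m=\ell+1-(\nu,\theta)$, so that $0\le m\le\ell+1$ and $p=m+j$. If $\g$ is not $E_8$, there is a fundamental weight $\varpi$ with $(\varpi,\theta)=1$. For $E_8$, there are fundamental weights with $(\varpi,\theta)=2$ and with $(\varpi,\theta)=3$. We can therefore choose $\mu$ with $(\mu,\theta)=m$, unless $\g=E_8$ and $m=1$. In this exceptional case $p_0<2$, and Theorem \ref{thm:special} (2) gives the result directly.

In all other cases, consider the system with the additional point $s$. It satisfies \eqref{eq:alcove}, and
$$\ka-(\nu+\mu+\rho,\theta)=\ka-\lfloor\ka\rfloor<1.$$
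So Theorem \ref{thm:special} (1) applies to it. Its operator $T$ is $T'=T+sf_\theta^{(n+1)}$. Since $f_\theta^{m+1}v_\mu=0$, we have
$$T^pu\otimes v_\mu=\big(T'-sf_\theta^{(n+1)}\big)^p(u\otimes v_\mu)\in (T')^{p-m}(V\otimes V_\mu).$$
As $p-m=j$, it follows that $[T^pu\otimes v_\mu]\in F^j$ for every $s$. We conclude by Proposition \ref{prop:limit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Put $\eps=1/s$, and let
$$\mathcal U=\{(t,\eps)\in U\times\C\mid\eps t_a\ne1\text{ for all }a\},\qquad\Phi_\eps=\Phi\prod_a(1-\eps t_a)^{-(\mu,\beta_a)/\ka}.$$
The projection $\pi:\mathcal U\to\C$ is smooth and affine. The function $\Phi_\eps$ defines a rank one local system on $\mathcal U$ with finite monodromy. Its restriction to the fiber over $0$ is $(U,\cL_{-\ka})$, and its restriction to the fiber over $\eps\ne0$ is $(U_s,\cL_{-\ka})$.

Let $\cH$ be the relative de Rham cohomology in the top degree $M$, viewed as a left $\mathcal D$-module near $\eps=0$. It is the top cohomology of a direct image of mixed Hodge modules. The relative form $\Phi_\eps\,\Omega(S(u,\cdot))$ defines a section $\tau$ of $\cH$. Its value at $\eps\ne0$ is $[u\otimes v_\mu]$, and its image in
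$$\cH/\eps\cH=H^M(U,\cL_{-\ka})$$
is $[u]$. Let $\mathsf V^\bullet$ be the Kashiwara--Malgrange filtration, indexed so that $\eps\partial_\eps-a$ is nilpotent on $\mathrm{Gr}_{\mathsf V}^a$.

\medskip
\noindent{\bf Step 1: The exponents at $\eps=0$ are non-negative.} Consider the sections $[u']$ of $\cH[\eps^{-1}]$ defined with the twist $\Phi_\eps$, for $u'\in(V\otimes V_\mu)[\nu+\mu]$. By Lemma \ref{lem:operators}, they depend only on the image of $u'$ in the $\n_-$-coinvariants.

Let $C_i$ be the Casimir tensor acting on the factors $V_{\la_i}$ and $V_\mu$. By \cite[\S7]{SV}, these sections satisfy the KZ equation. In our normalization it reads
$$\ka\,\partial_s[u']=\sum_i\frac{[(C_i-(\la_i,\mu))u']}{s-z_i}+\frac{(\mu,\gamma)}{s}\,[u'].$$
Thus they span a lattice which is stable under $\eps\partial_\eps$, and the residue at $\eps=0$ is induced by $\frac1\ka\big((\nu,\mu)-\sum_iC_i\big)$.

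Put $c(\chi)=(\chi,\chi+2\rho)$. On the coinvariants of weight $\nu+\mu$, this operator has the eigenvalues
$$\frac{c(\chi)-c(\nu)}{2\ka},$$
where $V_\chi\subset V$ and $V_{\nu+\mu}\subset V_\chi\otimes V_\mu$. For such $\chi$ we have $\chi-\nu\in Q^+$. Both weights are dominant, so $c(\chi)\ge c(\nu)$. Hence the image of $\tau$ lies in $\mathsf V^0(\cH[\eps^{-1}])$.

The map $\mathsf V^0\cH\to \mathsf V^0(\cH[\eps^{-1}])$ is an isomorphism, and $\eps$ acts surjectively on the torsion submodule of $\cH$. We may therefore change $\tau$ by a torsion section, without changing its image in $\cH/\eps\cH$, so that $\tau\in \mathsf V^0\cH$.

\medskip
\noindent{\bf Step 2: Passage to the limit.} By strict specializability \cite[\S3.2]{Sa1}, a section of $\mathsf V^0\cH$ lies in a given step of the Hodge filtration as soon as it does so for $\eps\ne0$. Hence $\tau\in F^j\mathsf V^0\cH$.

Let $\iota$ be the inclusion of $\eps=0$. Then $\iota^!\cH$ is computed, with its Hodge filtration, by the complex $\eps:\mathrm{Gr}_{\mathsf V}^{-1}\cH\to\mathrm{Gr}_{\mathsf V}^0\cH$, whose cokernel is $\cH/\eps\cH$. Moreover, $\iota^!$ commutes with $\pi_*$ \cite[\S\S2.24, 4.4]{Sa2}. Since $\cH$ is the top cohomology of the direct image, it follows that $F^jH^M(U,\cL_{-\ka})$ is the image of $F^j\mathsf V^0\cH$. In particular, it contains $[u]$.
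\end{proof}

\subsection{Duality and deformation of $\ka$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Psi\in F^{M-k}\KZ_\ka$, and put $p=\ell+k+2-(\nu,\theta)$. By \eqref{eq:blocks}, we must show that $\Psi(T^pu)=0$ for all $u\in V[\nu+p\theta]$.

\medskip
\noindent{\bf Step 1: $\ka$ is non-resonant.} The space $V[\nu]^*$ is the orthogonal direct sum of $\A^*$ and the span of the functionals $\xi e_\beta$. The latter have zero class in $H^M(U,\cL_{-\ka})$, by Lemma \ref{lem:operators}. Let $(\Psi_r)$ be an orthonormal basis of $\A^*$. Then
$$[u']=\sum_r\Psi_r(u')\,[\Omega(\Psi_r)]\qquad\text{for all }u'\in V[\nu].$$

By Theorem \ref{thm:known} (2) and strictness, $[\Omega(\Psi)]$ is the image of a sign-isotypic class $y\in F^{M-k}H_c^M(U,\cL_\ka)$. Parts (2) and (3) of that theorem give
$$\Psi=c\sum_r\langle y,[\Omega(\Psi_r)]\rangle\,\Psi_r$$
for a constant $c$, where $\langle\ ,\ \rangle$ is the Poincar\'e pairing. Hence $\Psi(T^pu)=c\,\langle y,[T^pu]\rangle$. By Theorem \ref{thm:dual}, $[T^pu]\in F^{k+1}$. The pairing of $F^{M-k}$ with $F^{k+1}$ is zero, so $\Psi(T^pu)=0$.

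\medskip
\noindent{\bf Step 2: $\ka$ is arbitrary.} If $r<1$ is rational and close to $1$, then $\ka/r$ is non-resonant and $\lfloor\ka/r\rfloor=\lfloor\ka\rfloor$. By Step 1, it is enough to show that $\Psi$ is a limit of elements of $F^{M-k}\KZ_{\ka/r}$ as $r\to1$.

Choose integers $n_i$ such that
$$a_i+n_i\in(0,1]\ \text{ if }a_i>0,\qquad a_i+n_i\in[0,1)\ \text{ if }a_i\le0.$$
The same conditions then hold for $ra_i$, if $r\le1$ is close to $1$. Let $N=\sum n_iE_i$, and let $N'$ be obtained from $N$ by adding the $E_i$ with $a_i=0$. For $r\in\C$, consider the complexes
$$C'_r=\big(\Omega_P^\bullet(\log E)(-N'),\,d+r\eta_\ka\big)\ \subset\ C_r=\big(\Omega_P^\bullet(\log E)(-N),\,d+r\eta_\ka\big),$$
filtered by the degree of forms.

Let $r\le1$ be rational and close to $1$. The residues of $C_r$ and $C'_r$ then lie in $[0,1]$, and they equal $1$ exactly where one extends by zero. So these complexes compute the cohomology of $K_{\ka/r}$ and $K'_{\ka/r}$ with its Hodge filtration, and their spectral sequences degenerate at $E_1$ (see \cite[\S\S2, 3]{EV}). The $E_1$-terms do not depend on $r$. By semicontinuity, degeneration therefore holds for all $r\in\C$. It follows that the spaces $F^{M-k}\mathbb H^M(C'_r)$ and $\mathbb H^M(C_r)$ form vector bundles over the $r$-line.

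The inclusion between the logarithmic complexes twisted by $-(b+1)E_i$ and by $-bE_i$ is a quasi-isomorphism if $ra_i+b\ne0$ \cite[\S2]{EV}. For $r$ near $1$, this holds at each step between $0$ and $n_i$. Hence the identifications
$$\mathbb H^M(C_r)\cong A^M/(\eta_\ka\wedge A^{M-1})$$
given by Theorem \ref{thm:known} (1) depend continuously on $r$ near $1$.

By strictness, $[\Omega(\Psi)]$ lifts to $F^{M-k}\mathbb H^M(C'_1)$. Extend this lift to a local section of the bundle $F^{M-k}\mathbb H^M(C'_r)$, map it to $\mathbb H^M(C_r)$, and take the sign-isotypic part. We obtain a continuous path in $A^M/(\eta_\ka\wedge A^{M-1})$, whose value at $r=1$ is $[\Omega(\Psi)]$. By Theorem \ref{thm:known} (2), its value at a rational $r<1$ close to $1$ lies in $F^{M-k}\KZ_{\ka/r}$. This completes the proof.
\end{proof}

\end{document}
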